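# Homotopy type theory is conservative over a set-level extension of the Minimalist Foundation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contente and Maietti proved that the Minimalist Foundation (MF) has a sound interpretation in homotopy type theory. We determine exactly which sentences of MF become provable under this interpretation. They are the theorems of an explicit extensional type theory E⁺, which extends MF with unique choice, W-types and universes of collections. This theory has no univalence, no higher-dimensional types and no choice principle beyond unique choice. The proof embeds any model of E⁺ in a univalent model whose first universe consists exactly of the original small sets.

## 1. Previous results

MF has an intensional level mTT and an extensional level emTT [M]. Contente and Maietti [CM] interpret both in homotopy type theory (HoTT). Collections become h-sets, sets become h-sets in the first universe U₀, and propositions become h-propositions. The power collection 𝒫(1) becomes the type Prop₀ of h-propositions in U₀.

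Their main theorem is soundness: what MF proves, HoTT proves. They note that the converse fails, because HoTT proves unique choice, and they obtain no conservativity result.

The closest other results that I know are the following.

- Maietti and Sabelli [MS] prove that propositional extensionality is conservative over emTT. This does not cover univalent universes.
- Gratzer, Gylterud, Mörtberg and Stenholm [GGMS] model extensional type theory with universes in HoTT, using iterative sets. This is again a soundness result.
- Rathjen [Ra] shows that univalence does not increase the proof-theoretic strength of Martin-Löf type theory.
- Swan and Uemura [SU, Cor. 6.2] show that a statement ∀a:A. ‖B(a)‖ true in a model of extensional type theory can be forced in a univalent model. Here A and B contain no truncations, quotients or universes, and the model depends on the statement.
- Constructive higher sheaf models are developed in [CRS] and [CHS], with applications to particular axioms.

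We prove conservativity for all sentences of MF. They may have any logical complexity and may involve quotients and quantification over power collections.

## 2. The new results

### The theories

**H** is intensional Martin-Löf type theory with 0, 1, ℕ, +, List, Σ, Π, Id, W-types, propositional truncations and set quotients. It has univalent universes U₀, U₁, … closed under all these constructors [UF]. Computation on point constructors is judgmental. As usual in semantics, the cumulative hierarchy is read à la Tarski, with lifts that commute strictly with decoding and with the type formers.

**E** is extensional Martin-Löf type theory with 0, 1, ℕ, +, List, Σ, Π, Eq, W-types, and effective quotients by subsingleton-valued equivalence relations. It has cumulative universes V₁, V₂, … closed under these constructors. We write [A] for the quotient of A by the total relation. It eliminates into every subsingleton, so unique choice holds.

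**E⁺** adds to E a subsingleton-valued predicate small : V₁ → V₁, a type Ω : V₁ and a family T : Ω → V₁, with three axioms.

- **(S1)** A type in V₁ isomorphic to a small type is small.
- **(S2)** The types 0, 1, ℕ are small. Each of +, List, Σ, Π, Eq, W and quotient yields a small type when its argument types, and all values of its argument families, are small.
- **(S3)** Each T(p) is a small subsingleton. For each small subsingleton A there is a unique χ(A) : Ω with T(χ(A)) ↔ A.

The theory emTT is read in E⁺ directly. Collections are types in V₁ and sets are small types. Propositions are subsingletons, and small propositions are small subsingletons. The connectives ∨ and ∃ are formed with brackets, and 𝒫(1) is Ω. Equality on Ω is small, as emTT requires, because p = q is equivalent to T(p) ↔ T(q). The fragment of emTT without power collections is read in E in the same way.

A *sentence* is a closed, well-formed proposition of emTT. We write H ⊢ φ if its Contente–Maietti translation is inhabited in H. We write E⁺ ⊢ φ if the reading above is inhabited in E⁺.

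### Statements

**Theorem A.** Let φ be a sentence of emTT.

1. H ⊢ φ if and only if E⁺ ⊢ φ. This remains true if H is extended by homotopy pushouts in U₁, U₂, ….
2. If φ belongs to the fragment without power collections, then H ⊢ φ if and only if E ⊢ φ. This remains true if H is extended by homotopy pushouts in all universes.

The implication from right to left extends the soundness theorem of [CM] from emTT to E⁺, by the method of [GGMS]. The main new result is the implication from left to right. It rests on the next theorem.

By a model S of E or E⁺ we mean a category with families in which every context is isomorphic to a closed type. The term model is an example. Let C(S) be its category of closed types in V₁ and functions.

For a model M of H, let hSet(M) be the category of closed h-sets and homotopy classes of maps. Both categories are locally cartesian closed pretoposes with list objects, and the type formers provide this structure (see [RS] for h-sets).

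**Theorem B.** For every model S of E⁺ there are a model M of H and a full and faithful functor Δ : C(S) → hSet(M) with the following properties.

- Δ preserves finite limits, finite sums, dependent products, images, quotients, lists and W-types.
- Δ sends Ω, with its generic proposition, to Prop₀.
- Δ restricts to an equivalence between the closed small types of S and the closed types in U₀.

The model M also has pushouts in U₁, U₂, ….

Section 7 treats additional axioms and the intensional level mTT. I make no claim about propositional resizing, or about pushouts in U₀ when φ involves power collections.

### Sources of the method

Nullifying well-supported propositions, and the fact that discrete types survive this, are due to Swan and Uemura [SU]. We nullify one universal family, so that all images and quotients in V₁ are preserved at once.

To preserve 𝒫(1) as well, we replace the first universe by a universe of locally constant types, and prove that this universe is already null. It is a cubical form of the groupoid of sets of Hofmann and Streicher [HS], and is related to Coquand's universe of Bishop sets [Co]. Swan [Sw] earlier transferred a classifier of ¬¬-stable propositions to cubical sets.

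## 3. Independence of the translation

Let C be a locally cartesian closed pretopos with list objects. Let t : 1 → Ω be a map such that maps into Ω are determined by the subobjects obtained by pulling back t. Both (C(S), Ω) and (hSet(M), Prop₀) are examples.

A *standard interpretation* of emTT in C is a functor F from the syntactic category of contexts and substitutions to C, satisfying these conditions.

- F preserves the terminal object and the pullback squares given by substitution into a type.
- In each slice C/FΓ, it sends each set or collection constructor other than 𝒫(1), with its structure maps, to the corresponding universal construction.
- It sends propositions to subobjects, and connectives, quantifiers and equality to the corresponding operations on subobjects.
- It sends 𝒫(1) to Ω, up to a given isomorphism, and the code of a small proposition to its characteristic map.

For the fragment without power collections, omit Ω.

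The reading in E⁺ is standard. The interpretation of [CM] takes values in h-sets modulo canonical isomorphisms. These are unique and closed under composition [CM, Prop. 4.11], so choosing representatives gives a functor into the closed h-sets of H. It is standard, because each constructor is interpreted by its HoTT counterpart, up to redundant truncations of h-propositions.

**Lemma 1.** Two standard interpretations F and G in (C, t) make the same sentences true.

*Proof.* We use a familiar gluing argument; compare [KHS]. Define a model of emTT as follows.

- A context is a syntactic context Γ with an isomorphism α : FΓ ≅ GΓ.
- A type over it is a syntactic type A with an isomorphism β : F(Γ.A) ≅ G(Γ.A) over α. It has the same sorts as A.
- Substitutions and terms are the syntactic ones whose images under F and G commute with these isomorphisms.

Substitution acts on β by pullback.

For each constructor, its universal property gives a unique β compatible with the structure maps and with the isomorphisms of the components. Uniqueness makes this choice strictly stable under substitution. For a compound proposition, β exists because both sides are obtained by the same operation on corresponding subobjects. For 𝒫(1), use the two identifications with Ω.

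Introduction and elimination terms commute with these isomorphisms, since their images are structure maps or are determined by the universal properties. Codes of small propositions commute by uniqueness of characteristic maps. Proof terms commute because they are sections of monomorphisms.

Term equations hold because they hold in the syntax. The type equations of emTT are generated by congruence, so they hold too.

The projection from this model to the syntax preserves all structure strictly. By initiality of the syntax, it has a section. Hence Fφ ≅ Gφ for every sentence φ. ∎

## 4. From E⁺ to H

**Proposition 2.** If E⁺ ⊢ φ, then H ⊢ φ.

*Proof.* Work in H. For k ≥ 1, let Itₖ be the type of iterative sets over Uₖ. It is the subtype of W(X:Uₖ) X consisting of the trees all of whose branching maps are embeddings. We use the following facts from [GGMS, §§2–3].

- Itₖ is an h-set in Uₖ₊₁, and its elements are determined by their members.
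- Giving an element a : Itₖ is equivalent to giving a type El(a) : Uₖ and an embedding El(a) ↪ Itₖ. The embedding enumerates the members of a.
- There is an embedding Itₖ ↪ Itₖ₊₁ that preserves the members of each set. It defines vₖ : Itₖ₊₁ with El(vₖ) = Itₖ.

To define a type former on iterative sets, it therefore suffices to embed the corresponding HoTT type into Itₖ. Use the usual set-theoretic encodings:

- numerals for ℕ, tagged elements for +, pairs for Σ, and graphs for Π;
- nested pairs for lists, and equivalence classes for quotients;
- {∅ | P} for an h-proposition P;
- for a tree sup(a,f), the pair consisting of a and the graph of the recursively encoded f.

These maps are injective; for lists and trees this follows by induction. Each resulting set is specified by its members, so the operations commute with the inclusions Itₖ ↪ Itₖ₊₁.

Now carry out the types-as-sets interpretation [Ac] with closed terms of the types Itₖ. Two such terms are identified when they are provably equal at some level. A context is a set, a type is a set-valued function on it, and a term is a section. All equations of E, including equality reflection, hold because equality in this model is provable equality. Interpret Vₖ by vₖ.

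Interpret small(a) by

Σ(X:U₀) (X ≃ El(a)).

This type lies in U₁, and it is an h-proposition by univalence. Axiom (S1) is immediate. For (S2), the hypotheses supply actual types and families in U₀, to which we apply the type former in question.

Let Ω be the iterative set given by the embedding Prop₀ ↪ It₁ that sends P to {∅ | P}. Let T be this embedding. Then (S3) follows from propositional extensionality.

We have a model of E⁺. Composing the reading of emTT in it with El gives a standard interpretation in the closed h-sets of H. If E⁺ ⊢ φ, this interpretation makes φ true. By Lemma 1, so does the interpretation of [CM]. ∎

## 5. A univalent model that preserves images and quotients

Fix a model S of E. Statements involving smallness assume that S models E⁺.

### 5.1 Facts taken from the literature

Let □ be the category, internal to S, whose objects are the natural numbers and whose maps m → n are the monotone maps 2ᵐ → 2ⁿ. *Cubical sets* are internal presheaves on □. The interval is I = y(1), and y(n) × I ≅ y(n+1). Write Δ for the constant presheaf functor. All levelwise arguments take place in the internal language of S.

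The model S has finite colimits, since lists and brackets define the equivalence relation generated by a relation. So it satisfies the hypotheses of [SU, §3.2]. We use the following facts about the resulting cubical model.

**(F1) Extensional structure** [OP; SU, §3.2]. Cubical sets model E, with finite limits and colimits computed levelwise. The universe 𝒱ₖ has as n-cubes the Vₖ-valued presheaves on □/n. Its members are said to have *level* k.

We call this structure *strict*, and write = and ≅ for its equality and isomorphisms. The cofibrant propositions are the levelwise decidable ones.

There is a *realignment* operation. It takes A : 𝒱ₖ, a cofibrant ψ, and a pair (B, e : B ≅ A) with B : 𝒱ₖ defined on ψ. It extends this pair to a total one.

**(F2) Fibrant types** [OP; LOPS; SU, §3]. A family is *fibrant* if it is equipped with a composition operation. Over a path in the base, this operation takes a section defined on a cofibrant ψ, and an element at one end agreeing with that section. It returns an element at the other end agreeing with the section.

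Fibrant families model intensional type theory. The underlying types for 0, 1, ℕ, +, Σ and Π are the strict ones. Identity types are equivalent to path types, which we write x ∼ y. There are cumulative, fibrant, univalent universes ℱₖ, of level k+1, that classify the fibrant families of level k. We write ≃ for homotopy equivalence.

**(F3) Higher inductive types.** The fibrant model has propositional truncations ‖X‖, pushouts and nullifications. They are stable under substitution, have the level of their parameters, and compute judgmentally on points.

For a fibrant family (Bⱼ) indexed by a fibrant type, Y is *B-null* if every constant-function map Y → (Bⱼ → Y) is an equivalence. The nullification η : X → LX has B-null codomain. Any section over X of a family of B-null types on LX extends along η.

Truncations and the higher inductive types used for nullification are constructed in [SU, §3.1], following [RSS, §2]. Pushouts are constructed in [CHM, §2.3]; their initial algebras are obtained as for suspensions in [SU]. For universe levels see [CHM, §2.5].

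**(F4) Null types** [RSS, §§1–2]. Being B-null is an h-proposition invariant under equivalence. The B-null types include 1 and are closed under Σ, identity types, and products over arbitrary fibrant types.

Homotopical reasoning applies to fibrant families over any cubical set. Every strict function between fibrant types is a term of the fibrant model. We may therefore combine strict and homotopical reasoning.

### 5.2 Locally constant types

A type X is *discrete* if X → (I → X) is a strict isomorphism. In a discrete type, paths are strict equalities. Hence an equivalence between discrete types is a strict isomorphism. Products of discrete types are discrete.

Define three subpresheaves of 𝒱₁.

- 𝒟(n) consists of the presheaves on □/n all of whose restriction maps are bijections.
- 𝒟⁺ consists of the X : 𝒟 for which [X] holds.
- 𝒮 consists of the X : 𝒟 whose values are small.

Each has level 2. Membership in each is a strict proposition, invariant under strict isomorphism in 𝒱₁. For 𝒮, this invariance is (S1).

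**Lemma 3.**

1. For X : I → 𝒟 and e ∈ {0,1}, evaluation (Πᵢ X(i)) → X(e) is a strict isomorphism. In particular, members of 𝒟 are discrete.
2. Δ preserves the strict type formers 0, 1, ℕ, +, List, Σ, Π, Eq, W and quotient. Both 𝒟 and 𝒮 are closed under them.
3. Let 𝒦 be 𝒟, 𝒟⁺ or 𝒮. Then 𝒦 is fibrant, and its tautological family is fibrant and univalent.

*Proof.* (1) At stage n, X is an element of 𝒟(n+1). The value of Πᵢ X(i) at σ : m → n is X(σ × id). Evaluation at e is a restriction map of X, hence a bijection. Discreteness is the case where X is constant in i.

(2) Finite limits, colimits and Σ are computed levelwise. Products over a constant type are also computed levelwise: the value of Π(a:ΔA) Y(a) at σ is Π(a:A) Y(σ,a).

So a polynomial functor with constant parameters acts levelwise. Its algebras are presheaves of algebras, and the constant presheaf on the initial algebra is initial among them. This proves preservation, over □ and over each □/n.

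The category □/n has a terminal object. Thus any X ∈ 𝒟(n) is isomorphic to the constant presheaf on A = X(idₙ). Likewise, a family X → 𝒟 at stage n is isomorphic to the constant family on some B : A → V₁.

A type former applied to such data is therefore isomorphic to the constant presheaf on the same type former applied in S. This proves closure of 𝒟. Closure of 𝒮 follows by (S2).

(3) For composition in the tautological family, take X : I → 𝒦, a section u defined on ψ, and a compatible x : X(e). By (1), there is a unique section s with s(e) = x. On ψ, uniqueness gives s = u. Return s(1−e).

For composition in 𝒦, take X : I → 𝒦 defined on ψ, and A : 𝒦 equal to X(e) on ψ. On ψ, part (1) gives

X(1−e) ≅ Πᵢ X(i) ≅ A.

Realignment extends X(1−e) to a total type isomorphic to A. This type belongs to 𝒦, and we return it.

For univalence, it suffices to show that Σ(B:𝒦) (B ≃ A) is contractible for each A : 𝒦. By discreteness we may replace this type by

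Z = Σ(B:𝒦) (B ≅ A).

It contains (A, id). Realignment extends every cofibrant partial element of Z. Extending along (i=0) ∨ (i=1) joins any two elements by a path. So Z is contractible. ∎

### 5.3 Null types

From now on, a fibrant type is *null* if it is null for the family

(‖A‖), indexed by A : 𝒟⁺.

This is a fibrant family over a fibrant type, by Lemma 3.

In the following arguments P denotes a member ‖A‖ of this family, and c : X → (P → X) is the constant-function map. The type P is an h-proposition of level 1. Also [P] holds, because [A] holds and A maps to P. Consequently:

> **(∗)** To construct an element of a strict subsingleton, we may assume given an element p : P.

**Lemma 4.**

1. If X is fibrant and r : (P → X) → X satisfies r(c(x)) ∼ x for all x, then c is an equivalence.
2. Every discrete fibrant type is null.
3. The type 𝒮 is null.

*Proof.* (1) Let f : P → X and p : P. Since P is an h-proposition, f ∼ c(f(p)). Hence r(f) ∼ f(p). Function extensionality gives c(r(f)) ∼ f.

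(2) Let f : P → X with X discrete. Any two values of f are joined by a path, so they are strictly equal. The assertion that there is exactly one x with f = c(x) is a strict subsingleton. It holds given p : P, so it holds by (∗). Thus c is a strict isomorphism.

(3) For X : P → 𝒮, put

r(X) = Π(p:P) X(p).

This is a discrete fibrant type in 𝒱₁.

Given p : P, the type P is contractible, so evaluation r(X) → X(p) is an equivalence. Both sides are discrete, so it is a strict isomorphism. Hence r(X) belongs to 𝒮. Membership is a strict proposition, so by (∗) this conclusion holds without assuming p.

Thus r is a map (P → 𝒮) → 𝒮. For B : 𝒮, part (2) gives r(c(B)) ≅ B. Univalence of 𝒮 gives r(c(B)) ∼ B. Now apply (1). ∎

Null types are not automatically closed under W-types. For our family they are.

**Lemma 5.** If A and B are fibrant, the strict W-type W = W(a:A) B(a) is fibrant. If A is also null, then W is null.

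*Proof. Fibrancy.* Fix a path of parameters (Aᵢ, Bᵢ). We define composition from 0 to 1 by recursion on the starting tree sup(a₀,s₀), for all compatible partial sections at once. The other direction is symmetric.

On ψ, write the partial section as sup(a′(i), s′(i)). Filling in A gives a section a with a(0) = a₀ that agrees with a′ on ψ. For b₁ : B₁(a(1)), filling backwards gives b(i) : Bᵢ(a(i)) with b(1) = b₁.

Let s₁(b₁) be the recursively defined composite of the subtree s₀(b(0)) with the partial section i ↦ s′(i)(b(i)). On ψ it equals s′(1)(b₁). So sup(a(1), s₁) is the required composite.

*Nullity.* Let ρ : (P → A) → A be inverse to c, with paths ε(g,p) : ρ(g) ∼ g(p). For f : P → W, write

f(p) = sup(a_f(p), s_f(p)).

For b : B(ρ(a_f)), define f_b : P → W by

f_b(p) = s_f(p)(tr(ε(a_f,p), b)),

where tr is transport in B. We claim that exactly one function r : (P → W) → W satisfies the strict equation

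r(f) = sup(ρ(a_f), λb. r(f_b)).  (1)

The claim is a strict subsingleton, so by (∗) we may fix p : P. Then f_b(p) is an immediate subtree of f(p). By recursion on w : W, equation (1) therefore defines r on all f with f(p) = w. Induction on w proves uniqueness. This proves the claim.

We now show r(c(w)) ∼ w by induction on w = sup(a,s). Put f = c(w), so that a_f = c(a).

The map c : A → (P → A) is an equivalence, hence an equivalence on path types. So there is a path δ : ρ(c(a)) ∼ a with ε(c(a),p) ∼ δ for all p. It follows that

f_b ∼ c(s(tr(δ,b))).

By the induction hypothesis, r(f_b) ∼ s(tr(δ,b)). Equation (1), followed by path induction on δ, gives

r(f) ∼ sup(ρ(c(a)), λb. s(tr(δ,b))) ∼ sup(a,s).

Lemma 4(1) completes the proof. ∎

For k ≥ 2, put

𝒩ₖ = Σ(X:ℱₖ) isNull(X).

This type has level k+1.

**Proposition 6.** Cubical sets, with null fibrant families as types, form a model M° of H with Uₖ = 𝒩ₖ₊₂. All its universes are closed under pushouts.

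*Proof.* A type of M° is a fibrant family with a proof of nullity. Its terms are those of the underlying family.

The types 0, 1, 2 and ℕ are null by Lemma 4(2). Closure under Σ, Π and Id is (F4). A binary sum is a Σ-type over 2. The strict list type is isomorphic to Σ(n:ℕ) (Fin(n) → X), so it is fibrant and null when X is. Lemma 5 handles W-types. All these constructors keep their eliminators and computation rules.

Each 𝒩ₖ is a subtype of ℱₖ defined by an h-proposition, so it is univalent. To see that it is null, define r : (P → 𝒩ₖ) → 𝒩ₖ by r(X) = Π(p:P) X(p). For null Y we have r(c(Y)) = (P → Y) ≃ Y. Univalence and Lemma 4(1) now apply.

A type is 2-null exactly when it is an h-proposition, and S¹-null exactly when it is an h-set. Using (F3), define the remaining constructors as follows.

- The truncation of X is its nullification at our family together with 2.
- The quotient X/R is the nullification, at our family together with S¹, of the homotopy coequalizer of the two projections (Σ(x,y:X) R(x,y)) → X.
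- A pushout is the nullification, at our family, of the cubical pushout.

The elimination rules in (F3) give the required eliminators into null families, with judgmental computation on points. Our family is indexed by a type of level 2, so these operations preserve every level k ≥ 2.

All the constructions, including the proofs of nullity, are uniform in the context and independent of the level. They therefore commute with substitution and with the inclusions 𝒩ₖ → 𝒩ₖ₊₁. ∎

By Lemmas 3 and 4, members of 𝒟 are h-sets of M°. The next lemma is the purpose of the nullification.

**Lemma 7.** In any context, apply a type former of H, other than a universe, to types and families in 𝒟. Its value in M° is equivalent to the corresponding strict construction, compatibly with the structure maps. Here Id corresponds to Eq, and truncation corresponds to brackets.

*Proof.* For 0, 1, ℕ, +, List, Σ, Π and W the underlying types coincide. For Id, use discreteness.

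Let A : 𝒟, and let Q be its truncation in M°. The type [A] belongs to 𝒟, so it is a null h-proposition. This gives a map Q → [A].

Conversely, assume [A]. Then A belongs to 𝒟⁺. The map A → Q extends to ‖A‖ → Q, because Q is an h-proposition. Since Q is null, this extension determines an element of Q. Hence Q ≃ [A].

Finally, let R be an h-proposition-valued equivalence relation on A with values in 𝒟. By discreteness it is a strict equivalence relation. Let q : A → A/R be the strict quotient map.

Its codomain is in 𝒟, and q(x) ∼ q(y) is equivalent to R(x,y). Its homotopy fibres are equivalent to its strict fibres, which belong to 𝒟⁺. By the case of truncation, q is surjective in M°. In HoTT, a surjection between h-sets is the set quotient by its kernel [UF, §10.1]. So q is the quotient by R in M°. ∎

**Corollary 8.** The functor Δ : C(S) → hSet(M°) is full and faithful. It preserves finite limits, finite sums, dependent products, images, quotients, lists and W-types.

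*Proof.* Since □ has a terminal object, maps ΔA → ΔB correspond to functions A → B. Homotopic maps are equal, because ΔB is discrete. A family A → V₁ gives a family ΔA → 𝒟. Preservation therefore follows from Lemmas 3(2) and 7. ∎

## 6. The first universe

Nothing so far relates the type Prop₀ of M° to Ω. We now change the first universe to make them agree.

**Proof of Theorem B.** For X : 𝒩₂, put

Sm(X) = Σ(A:𝒮) (X ≃ A).

If Sm(X) has an element (A,e), then it is equivalent to Σ(B:𝒮) (A ≃ B). This type is contractible by Lemma 3(3). Thus Sm(X) is an h-proposition, although it involves no truncation. It is null by Lemma 4 and (F4).

Let M have the same contexts, types and terms as M°, with universes

U₀ = Σ(X:𝒩₂) Sm(X),  Uₖ = 𝒩ₖ₊₂ for k ≥ 1.

The universe U₀ decodes through its first projection. It is univalent, being a subtype of 𝒩₂. It is null and has level 3, so it has a code in U₁. The lift U₀ → U₁ is the first projection followed by the inclusion 𝒩₂ → 𝒩₃.

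*Closure of U₀.* Consider Π. Suppose we are given Sm(X) and Π(x:X) Sm(Y(x)). These data are untruncated, so they supply

- a type A : 𝒮 with an equivalence e : A ≃ X;
- a family B : A → 𝒮 with equivalences B(a) ≃ Y(e(a)).

Hence Π(x:X) Y(x) ≃ Π(a:A) B(a). The right side belongs to 𝒮 by Lemma 3(2). This gives an element of Sm(Π(x:X) Y(x)).

The same three steps apply to every other type former of H. First replace its arguments by equivalent ones in 𝒮. Then use Lemma 7 to replace the type former by its strict counterpart. Finally apply Lemma 3(2).

In each case, the code in U₀ is the code in 𝒩₂ paired with this element of Sm. So decoding and lifting commute strictly with the type formers, and M is a model of H. Since hSet(M) = hSet(M°), Corollary 8 applies to M.

*The classifier.* By univalence of 𝒩₂, the projection U₀ → 𝒮 is an equivalence compatible with decoding. Therefore

Prop₀ ≃ Σ(A:𝒮) isProp(A).

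For discrete A, isProp(A) says that A is a strict subsingleton.

The family T defines a map from ΔΩ to the right side. In the other direction, send a subsingleton A ∈ 𝒮(n) to χ(A(idₙ)). This is natural in n, because the restriction maps of A are bijections.

By (S3), χ(T(p)) = p and T(χ(A)) ≅ A. Univalence of 𝒮 turns this isomorphism into a path. Hence ΔΩ ≃ Prop₀, and the generic propositions correspond.

*The small types.* If A is small, then ΔA is a global element of 𝒮, so it has a code in U₀. Conversely, a closed type in U₀ is equivalent to a global element of 𝒮. Such an element is isomorphic to the constant presheaf on its value at 0, which is small. ∎

## 7. Conservativity

**Proof of Theorem A.** The implications from right to left follow from Proposition 2.

For (1), suppose H ⊢ φ, possibly using pushouts in U₁, U₂, …. Let S be the term model of E⁺, and take M from Theorem B. There are two standard interpretations of emTT in (hSet(M), Prop₀):

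- the interpretation of [CM], followed by the interpretation of H in M;
- the reading of emTT in S, followed by Δ.

The first makes φ true. By Lemma 1, so does the second. Thus there is a map 1 → Δ⟦φ⟧, where ⟦φ⟧ is the reading of φ in S. Since Δ is full, ⟦φ⟧ has a closed term. That is, E⁺ ⊢ φ.

For (2), let S be the term model of E. Repeat the argument with M°, Corollary 8, and Lemma 1 without Ω. These results do not use smallness, and all universes of M° are closed under pushouts. ∎

**Corollary 9 (additional axioms).** Let Θ be any set of emTT sentences. Then H + Θ and E⁺ + Θ prove the same emTT sentences. In particular, they are equiconsistent.

*Proof.* A derivation of φ uses finitely many axioms θ₁, …, θₙ. Apply Theorem A to θ₁ ∧ … ∧ θₙ → φ. ∎

So an implication between principles expressible in MF is unprovable in H exactly when it fails in some model of the extensional theory E⁺. This applies, for example, to instances of countable and dependent choice, to fan principles, and to statements about Dedekind reals.

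**Corollary 10 (set theory without choice).** Every emTT sentence provable in H is provable in intuitionistic set theory IZF with a chain of Grothendieck universes V₁ ∈ V₂ ∈ … containing ω. Here the sentence has its ordinary set-theoretic meaning, with 𝒫(1) the full power set of a singleton.

*Proof.* The types-as-sets interpretation in this theory models E, with W-types constructed from power sets and ω [MP]. Declare every member of V₁ small, and take Ω to be the power set of {∅}. This models E⁺. Apply Theorem A. ∎

**Corollary 11 (the intensional level).** Let E⁺⁺ be E⁺ with the axiom that [A] = [B] in V₁ whenever A ↔ B. Read mTT in E⁺⁺ as we read emTT in E⁺, but with every proposition bracketed. Read its collection of small propositions as Ω, and its decoding τ(p) as [T(p)]. Then H and E⁺⁺ prove the same sentences of mTT.

*Proof.* The new axiom validates the decoding equations of mTT. It holds in the model of Proposition 2, where [A] is a subset of a quotient encoding that we may choose to be {∅ | ‖El(A)‖}, treating brackets as a separate constructor with the same rules.

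Both this reading and the interpretation of mTT in [CM] validate the congruence rules, so we may add those rules to mTT. Lemma 1 then holds for mTT with the same proof, where a standard interpretation is required to send τ to the pullback of t. The only additional type equations are between propositions. They hold in the glued model because isomorphisms of subobjects are unique.

The proofs of Proposition 2 and Theorem A(1) now apply, with S the term model of E⁺⁺. ∎
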